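\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
  \newtheorem{thm}{Theorem.}[section]
  \newtheorem{lemma}[thm]{Lemma.}
  \newtheorem{prop}[thm]{Proposition.}
  \newtheorem{cor}[thm]{Corollary.}
}
{\theorembodyfont{\rmfamily}
  \newtheorem{remark}[thm]{Remark.}
}
\numberwithin{equation}{section}
\newcommand{\pf}[1][Proof.]{\textit{#1}\ }
\newcommand{\eop}{\nobreak\quad$\scriptstyle\blacksquare$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\GOES}{\mathrm{GOE}^*}
\newcommand{\GSE}{\mathrm{GSE}}
\newcommand{\GSES}{\mathrm{GSE}^*}
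\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Norms of Polynomials in Real and Symplectic\\ Gaussian Random Matrices.\\ A Proof by Wold Decomposition.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In \cite{Sc} Schultz extends a theorem of Haagerup and Thorbj\o rnsen to the
real and the symplectic Gaussian ensembles: for independent matrices
$X_1^{(n)},\ldots,X_d^{(n)}$ from these ensembles and a semicircular system
$x_1,\ldots,x_d$, with probability one
\[
\lim_{n\to\infty}\|p(X_1^{(n)},\ldots,X_d^{(n)})\|=\|p(x_1,\ldots,x_d)\|
\]
for all non-commutative polynomials $p$. We give a short proof. The matrices
act by multiplication on polynomials in their own entries, and in degrees
less than $k$ this action is within $O(k/n)$, in operator norm, of the action
of a semicircular system. Both the upper and the lower bound follow from this
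estimate. Its ingredients are Gaussian integration by parts, the
Cauchy--Schwarz inequality and a polar decomposition.
\end{abstract}

\section{Introduction.}

All random matrices below live on one probability space $(\Omega,\mathcal F,P)$.
We write $\Tr$ for the trace on $M_N(\C)$ and put $\tr=\frac1N\Tr$. The
ensembles of \cite{Sc} are the following.
\begin{itemize}
\item[(i)] $\GOE(n,\frac1n)$ consists of the real symmetric $n\times n$ random
matrices whose entries on and above the diagonal are independent centred
Gaussians, with variance $\frac2n$ on the diagonal and $\frac1n$ above it.
\item[(ii)] $\GOES(n,\frac1n)$ consists of the matrices $\ii Y$, where $Y$ is a
real antisymmetric $n\times n$ random matrix with independent $N(0,\frac1n)$
entries above the diagonal.
\item[(iii)] $\GSE(n,\frac1n)$ consists of the $2n\times2n$ random matrices
$\frac12\sum_{\mu=0}^3\sigma_\mu\otimes Z_\mu$, where $Z_0\in\GOE(n,\frac1n)$
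and $Z_1,Z_2,Z_3\in\GOES(n,\frac1n)$ are independent, and
\[
\sigma_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&\ii\\-\ii&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}.
\]
\item[(iv)] $\GSES(n,\frac1n)$ is obtained from (iii) by interchanging $\GOE$
and $\GOES$.
\end{itemize}
Matrices of types (iii) and (iv) are called independent when all their
components $Z_\mu$ are.

Let $x=(x_1,\ldots,x_d)$ be a semicircular system in a $C^*$-probability space
with a faithful state $\tau$. Thus the $x_i$ are free and self-adjoint, each
with density $\frac1{2\pi}\sqrt{4-t^2}$ on $[-2,2]$. We say that a sequence of
$d$-tuples of random matrices $X^{(n)}=(X_1^{(n)},\ldots,X_d^{(n)})$
\emph{converges strongly to $x$ almost surely} if, for all $\omega$ outside a
single $P$-null set,
\[
\lim_{n\to\infty}\|p(X^{(n)}(\omega))\|=\|p(x)\|
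\qquad\text{for all polynomials $p$ in $d$ non-commuting variables.}
\]
Haagerup and Thorbj\o rnsen \cite{HT} established this for the complex Gaussian
ensemble, strengthening Voiculescu's theorem on convergence of moments
\cite{V}. The two main results of \cite{Sc} read as follows.

{\bf Theorem~A.} {\sl Let $r,s\geq0$ and $d=r+s\geq1$. Suppose that for every
$n$ the matrices $X_1^{(n)},\ldots,X_d^{(n)}$ are independent, the first $r$
from $\GOE(n,\frac1n)$ and the last $s$ from $\GOES(n,\frac1n)$. Then $X^{(n)}$
converges strongly to $x$ almost surely.}

{\bf Theorem~B.} {\sl The same holds with $\GSE$ and $\GSES$ in place of $\GOE$
and $\GOES$.}

We prove both at once. Given $\eta>0$, call $X=(X_1,\ldots,X_d)$ an
\emph{$\eta$-system of size $N$} if
\[
X_i=\sum_{\alpha\in I_i}g_\alpha A_\alpha,\qquad(1\leq i\leq d),
\]
where $I_1,\ldots,I_d$ are disjoint finite sets, the $g_\alpha$ are independent
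$N(0,1)$ variables, the $A_\alpha\in M_N(\C)$ are self-adjoint, and for each $i$
\begin{itemize}
\item[(a)] $\Tr(A_\alpha^2)\leq\eta$ and $\Tr(A_\alpha A_\beta)=0$ for
$\alpha,\beta\in I_i$, $\beta\neq\alpha$,
\item[(b)] $\big\|\sum_{\alpha\in I_i}A_\alpha^2-\unit_N\big\|\leq\eta$.
\end{itemize}
In Section~6 we check that the tuples in Theorems~A and~B are
$\frac2n$-systems. So it suffices to prove:

{\bf Theorem~C.} {\sl For each $n$ let $X^{(n)}$ be an $\eta_n$-system of $d$
matrices of size $N_n$, where $\eta_n=O(\frac1n)$ and $n\leq N_n=O(n)$. Then
$X^{(n)}$ converges strongly to $x$ almost surely.}

Here is the plan. Multiplication by $X_i$ on matrix-valued polynomials in the
$g_\alpha$ is the sum of a creation operator $L_i$ and its adjoint. In
Section~2 we see that in degrees less than $k$ the $L_i$ are isometries with
orthogonal ranges, up to an error $k\eta$. In Section~3 a polar decomposition
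removes the error, and a Wold decomposition identifies the corrected operators
with free creation operators. The outcome is an isometry $U$ such that
\begin{equation}\label{key}
\|UX_if-x_iUf\|_2\leq2k\eta\,\|f\|_2,\qquad(\deg f<k).
\end{equation}
With $k$ of order $\sqrt n$ this gives, in Section~4,
\begin{equation}\label{upper}
\limsup_{n\to\infty}\|p(X^{(n)})\|\leq\|p(x)\|\quad\text{almost surely},
\end{equation}
and with $k$ fixed it gives, in Section~5,
\begin{equation}\label{lower}
\liminf_{n\to\infty}\|p(X^{(n)})\|\geq\|p(x)\|\quad\text{almost surely}.
\end{equation}

The proof in \cite{Sc} reduces to polynomials of degree one with matrix
coefficients, derives a master equation for their resolvents, and locates the
support of a distribution describing the term of order $\frac1n$. Later proofs
of strong convergence interpolate between the random matrices and their limit
\cite{CGP,BBH}, or use the polynomial method \cite{CGTH,CGH}. The latter treats
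$\GOE$ and $\GSE$ by combining the genus expansion, inequalities for
polynomials in $\frac1n$, an extension to smooth test functions and a duality
between the two ensembles. None of these tools is used here, and neither is
concentration of measure or Voiculescu's theorem. From free probability we
need only the two textbook facts stated at the start of Section~3. We do not
recover the term of order $\frac1n$ computed in \cite{Sc}.

The closest earlier work is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti
and Wang \cite{BKNPW}. They split a Gaussian matrix into its creation and
annihilation parts and restrict to polynomials of low degree. Our Section~2 is
their method, written out for several matrices, and Lemma~\ref{cross} is a
bilinear version of \cite[Proposition~1.3]{BKNPW}. Their main results on random
matrices are upper bounds for the norm of a \emph{linear} Gaussian series,
whereas the passage to polynomials in \cite{HT,Sc} requires the whole spectrum
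of such a series, gaps included. Also close is Shlyakhtenko's proof of strong
convergence for matrices with $q$-Gaussian entries, $-1<q<1$
\cite[Section~4.3]{Sh}. There the matrices of creation operators are bounded
and satisfy the Cuntz--Toeplitz relations in an ultrapower. Classical Gaussian
entries correspond to $q=1$, where these operators are unbounded. The Wold
decomposition for isometries with orthogonal ranges is well known; see Popescu
\cite{Po}. What we add is its use on polynomials of bounded degree to obtain
(\ref{key}), and the deduction of both (\ref{upper}) and (\ref{lower}) from the
isometry $U$.

\section{Approximate Toeplitz relations.}

In this section and the next, $X$ is a fixed $\eta$-system of size $N$. Let
$\CH_k$ be the space of polynomials of degree at most $k$ in the variables
$g_\alpha$, with coefficients in $M_N(\C)$, and put $\CH_{-1}=\{0\}$. It is a
finite-dimensional Hilbert space under
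\[
\ip fh=\E\{\tr(h^*f)\}.
\]
Norms of vectors in Hilbert spaces are written $\|\cdot\|_2$.

Put $\partial_\alpha=\partial/\partial g_\alpha$ and
$\partial_\alpha^*=g_\alpha-\partial_\alpha$. Gaussian integration by parts and
the product rule give
\begin{equation}\label{ccr}
\ip{\partial_\alpha^*f}{h}=\ip{f}{\partial_\alpha h},\qquad
\partial_\alpha\partial_\beta^*=\partial_\beta^*\partial_\alpha+\delta_{\alpha\beta}.
\end{equation}
Letting matrices act by left multiplication, define
\[
L_i=\sum_{\alpha\in I_i}A_\alpha\partial_\alpha^*,\qquad
D_i=\sum_{\alpha\in I_i}A_\alpha\partial_\alpha .
\]
Then $X_i=L_i+D_i$ and $\ip{L_if}{h}=\ip{f}{D_ih}$. Moreover,
$L_i\CH_{m-1}\subseteq\CH_m$ and $D_i\CH_m\subseteq\CH_{m-1}$ for all $m\geq0$.

\begin{lemma}\label{number}
If $f\in\CH_k$, then $\sum_\alpha\|\partial_\alpha f\|_2^2\leq k\|f\|_2^2$.
\end{lemma}

\pf The operator $\sum_\alpha\partial_\alpha^*\partial_\alpha
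=\sum_\alpha(g_\alpha\partial_\alpha-\partial_\alpha^2)$ is self-adjoint on
$\CH_k$. It multiplies a monomial of degree $m$ by $m$, up to terms of lower
degree. Its eigenvalues therefore lie in $\{0,\ldots,k\}$.\eop

We shall use condition (a) in the following form: for all complex numbers
$z_\alpha$,
\begin{equation}\label{HS}
\sum_{a,b=1}^N\Big|\sum_{\alpha\in I_i}z_\alpha A_\alpha(a,b)\Big|^2
\leq\eta\sum_{\alpha\in I_i}|z_\alpha|^2 .
\end{equation}

\begin{lemma}\label{cross}
Let $1\leq i,j\leq d$, and let $B_\alpha$ $(\alpha\in I_i)$ and $C_\beta$
$(\beta\in I_j)$ belong to $M_N(\C)$. Then
\[
\Big|\sum_{\alpha,\beta}\Tr(C_\beta^*A_\alpha A_\beta B_\alpha)\Big|
\leq\eta\Big(\sum_\alpha\Tr(B_\alpha^*B_\alpha)\Big)^{1/2}
\Big(\sum_\beta\Tr(C_\beta^*C_\beta)\Big)^{1/2}.
\]
\end{lemma}

\pf In terms of entries, the sum on the left is
\[
\sum_{a,b,c,e=1}^N\Big(\sum_\alpha A_\alpha(a,b)B_\alpha(c,e)\Big)
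\Big(\sum_\beta A_\beta(b,c)\overline{C_\beta(a,e)}\Big).
\]
Apply the Cauchy--Schwarz inequality to the outer sum, and then (\ref{HS}) to
each of the two factors.\eop

\begin{prop}\label{toeplitz}
For $k\geq1$ and $f_1,\ldots,f_d\in\CH_{k-1}$,
\[
\bigg|\,\Big\|\sum_iL_if_i\Big\|_2^2-\sum_i\|f_i\|_2^2\,\bigg|
\leq k\eta\sum_i\|f_i\|_2^2 .
\]
\end{prop}

\pf By (\ref{ccr}),
\[
\ip{L_jf_j}{L_if_i}=\ip{D_iL_jf_j}{f_i}
=\delta_{ij}\sum_{\alpha\in I_i}\ip{A_\alpha^2f_i}{f_i}
+\sum_{\alpha\in I_i,\,\beta\in I_j}
\ip{A_\alpha A_\beta\,\partial_\alpha f_j}{\partial_\beta f_i}.
\]
Sum this over $i$ and $j$. By (b), the first terms add up to
$\sum_i\|f_i\|_2^2$ with an error of at most $\eta\sum_i\|f_i\|_2^2$.

Put $t_{ij}=(\sum_{\alpha\in I_i}\|\partial_\alpha f_j\|_2^2)^{1/2}$. By
Lemma~\ref{cross}, applied pointwise, and the Cauchy--Schwarz inequality for
$\E$, the second term has modulus at most $\eta\,t_{ij}t_{ji}$. Finally,
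Lemma~\ref{number} gives
\[
\sum_{i,j}t_{ij}t_{ji}\leq\sum_{i,j}t_{ij}^2\leq(k-1)\sum_j\|f_j\|_2^2 .
\quad{\scriptstyle\blacksquare}
\]

\section{Estimation of $\|Up(X)-p(x)U\|$.}

Let $\CT$ be the full Fock space, with orthonormal basis $(e_w)$ indexed by the
words in the letters $1,\ldots,d$. Let $e$ be the basis vector of the empty
word, and put $\ell_ie_w=e_{iw}$. The $\ell_i$ are isometries with orthogonal
ranges, and $\Pi=\sum_i\ell_i\ell_i^*$ is the projection onto $e^\perp$. We use
two standard facts.
\begin{itemize}
\item[(F1)] The operators $\ell_i+\ell_i^*$ form a semicircular system with
respect to the state $a\mapsto\ip{ae}{e}$, and this state is faithful on the
unital $C^*$-algebra they generate \cite[Section~2.6]{VDN}.
\item[(F2)] If $\tau$ is a faithful state on a $C^*$-algebra, then
$\|a\|=\lim_{m\to\infty}\tau((a^*a)^m)^{1/2m}$ for every element $a$
\cite[Proposition~3.17]{NS}.
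\end{itemize}
By (F2), $\|p(x)\|$ depends only on the joint moments of $x$. Hence we may take
$x_i=\ell_i+\ell_i^*$ and $\tau(a)=\ip{ae}{e}$ from now on.

Fix $k\geq1$ such that
\[
\eps:=k\eta<1,
\]
and define $L:\CH_{k-1}^d\to\CH_k$ by $L(f_1,\ldots,f_d)=\sum_iL_if_i$. Its
adjoint is given by $L^*f=(D_1f,\ldots,D_df)$, and Proposition~\ref{toeplitz}
says that $\|L^*L-\unit\|\leq\eps$. In particular $L^*L$ is invertible. Put
\[
V=L(L^*L)^{-1/2},
\]
and write $V(f_1,\ldots,f_d)=\sum_iV_if_i$ with $V_i:\CH_{k-1}\to\CH_k$.

\begin{lemma}\label{polar}
We have
\begin{itemize}
\item[(i)] $V_i^*V_j=\delta_{ij}\unit$ on $\CH_{k-1}$,
\item[(ii)] $\|V-L\|\leq\eps$,
\item[(iii)] $V_i^*\CH_m\subseteq\CH_{m-1}$ for $0\leq m\leq k$.
\end{itemize}
\end{lemma}

\pf (i) says that $V$ is an isometry. (ii) holds because
$L-V=V((L^*L)^{1/2}-\unit)$ and $|\sqrt t-1|\leq|t-1|$ for $t\geq0$. For (iii),
note that $L^*$ maps $\CH_m$ into $\CH_{m-1}^d$. The latter space is invariant
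under $L^*L$, and hence under $(L^*L)^{-1/2}$, which is a polynomial in $L^*L$.
Now use $V^*=(L^*L)^{-1/2}L^*$.\eop

Below, an operator on $\CT$ acts on $\CT\otimes\CH_k$ through the first factor.

\begin{thm}\label{wold}
There is an isometry $U:\CH_k\to\CT\otimes\CH_k$ with
$U\unit_N=e\otimes\unit_N$, such that
\begin{align}
\|UX_if-x_iUf\|_2&\leq2\eps\|f\|_2,&&(f\in\CH_{k-1},\ 1\leq i\leq d),\label{inter}\\
\|\Pi Uf\|_2&\leq\|L^*f\|_2+\eps\|f\|_2,&&(f\in\CH_k).\label{vac}
\end{align}
\end{thm}

\pf Let $Q=\unit-VV^*$ be the projection of $\CH_k$ onto the kernel of $V^*$.
By Lemma~\ref{polar}(iii), the formula
\begin{equation}\label{defU}
Uf=e\otimes Qf+\sum_i\ell_iUV_i^*f
\end{equation}
defines a linear map $U$ successively on $\CH_0,\CH_1,\ldots,\CH_k$. Since
$V^*\unit_N=0$, we have $U\unit_N=e\otimes\unit_N$. The $d+1$ terms in
(\ref{defU}) are orthogonal, so by induction on the degree
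\[
\|Uf\|_2^2=\|Qf\|_2^2+\sum_i\|V_i^*f\|_2^2=\|f\|_2^2 .
\]

Applying $\ell_j^*$ to (\ref{defU}), we get $\ell_j^*Uf=UV_j^*f$. For
$f\in\CH_{k-1}$ we may also substitute $V_jf$ for $f$ in (\ref{defU}). As
$QV_j=0$ and $V_i^*V_j=\delta_{ij}\unit$, this gives $UV_jf=\ell_jUf$. Hence
\[
UX_jf-x_jUf=U\big[(L_j-V_j)f+(D_j-V_j^*)f\big],
\]
and (\ref{inter}) follows from Lemma~\ref{polar}(ii). Finally, (\ref{defU})
shows that $\|\Pi Uf\|_2=\|V^*f\|_2$, so the same lemma yields (\ref{vac}).\eop

For a polynomial $p=\sum_wc_ww$, where $w$ runs over words of length $|w|$ in
the $d$ variables, put $C_p=\sum_w|c_w|\,|w|\,4^{|w|}$.

\begin{cor}\label{poly}
If $\deg p\leq q\leq k$, then
\[
\|Up(X)f-p(x)Uf\|_2\leq C_p\,\eps\,\|f\|_2,\qquad(f\in\CH_{k-q}).
\]
\end{cor}

\pf We have $\|x_i\|\leq2$, so (\ref{inter}) implies $\|X_ih\|_2\leq4\|h\|_2$
for $h\in\CH_{k-1}$. For a word of length $m\leq q$,
\[
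(UX_{i_1}\cdots X_{i_m}-x_{i_1}\cdots x_{i_m}U)f
=\sum_{t=1}^mx_{i_1}\cdots x_{i_{t-1}}(UX_{i_t}-x_{i_t}U)
X_{i_{t+1}}\cdots X_{i_m}f .
\]
Every vector $X_{i_{t+1}}\cdots X_{i_m}f$ belongs to $\CH_{k-1}$. By
(\ref{inter}), each of the $m$ terms thus has norm at most
$2\eps\,4^{m-1}\|f\|_2$.\eop

\section{The moments of $\|p(X)\|$.}

We call $p$ self-adjoint if it is unchanged when its words are reversed and its
coefficients are conjugated. In that case $p(X)$ is a self-adjoint matrix.

\begin{prop}\label{moments}
Let $X$ be an $\eta$-system of size $N$, let $q,m\in\N$ satisfy $qm\eta<1$, and
let $p$ be self-adjoint of degree at most $q$. Then
\[
\E\{\|p(X)\|^{2m}\}\leq N\big(\|p(x)\|+C_p\,qm\eta\big)^{2m}.
\]
\end{prop}

\pf Take $k=qm$ in Corollary~\ref{poly}. Since $U$ is an isometry,
\[
\|p(X)f\|_2\leq\big(\|p(x)\|+C_p\,qm\eta\big)\|f\|_2,\qquad(f\in\CH_{q(m-1)}).
\]
Apply this to $f=\unit_N,\,p(X),\ldots,p(X)^{m-1}$ in turn, and observe that
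\[
\E\{\|p(X)\|^{2m}\}\leq\E\{\Tr(p(X)^{2m})\}=N\|p(X)^m\|_2^2 .
\quad{\scriptstyle\blacksquare}
\]

\pf[Proof of (\ref{upper}).] Let $X^{(n)}$ be as in Theorem~C. Passing to
$p^*p$, we may assume that $p$ is self-adjoint. Let $\delta>0$, and take
$m=\lceil\sqrt n\,\rceil$, so that $m\eta_n\to0$. For large $n$,
Proposition~\ref{moments} and Markov's inequality give
\[
P\big(\|p(X^{(n)})\|\geq\|p(x)\|+2\delta\big)
\leq N_n\Big(\frac{\|p(x)\|+\delta}{\|p(x)\|+2\delta}\Big)^{2\sqrt n}.
\]
As $N_n=O(n)$, the right-hand side is summable. Apply the Borel--Cantelli lemma,
and let $\delta\to0$ along a sequence.\eop

\begin{remark}
Although this is not needed for Theorem~C, $p$ may have coefficients in
$M_M(\C)$. Tensor $U$ with the identity on the Hilbert space $M_M(\C)$, and read
$|c_w|$ as an operator norm. The proofs of Corollary~\ref{poly} and
Proposition~\ref{moments} then go through, with $MN$ in place of $N$. Suppose
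that $MN\geq2$, that $q$, $C_p$ and $\|p(x)\|$ stay bounded, and that
$\eta\log(MN)\to0$. The choice $m=\lceil\sqrt{\log(MN)/\eta}\,\rceil$ gives
\[
\E\{\|p(X)\|\}\leq\|p(x)\|+O\big(\sqrt{\eta\log(MN)}\,\big).
\]
For the classical ensembles this is the rate $\sqrt{(\log n)/n}$ when $M$ is
fixed, and it allows $M=e^{o(n)}$, as in \cite[Theorem~1.1]{CGH}.
\end{remark}

\section{Convergence of the traces.}

The isometry $U$ also controls the mean and the fluctuations of $\tr(p(X))$, in
a single estimate.

\begin{prop}\label{trace}
Let $X$ be an $\eta$-system of size $N$, let $q\in\N$ satisfy $q\eta<1$, and
let $p$ be a polynomial of degree at most $q$ with $\tau(p(x))=0$. Then
\[
\E\{|\tr(p(X))|^2\}^{1/2}\leq C_p\,q\eta+\|p(x)\|\Big(q\eta+\sqrt{q\eta/N}\Big).
\]
\end{prop}

\pf Take $k=q$, so that $\eps=q\eta$. Put $z=\tr(p(X))$ and
$f=z\unit_N\in\CH_q$. Then
\[
\|f\|_2^2=\E\{|z|^2\}=\ip{p(X)\unit_N}{f}=\ip{Up(X)\unit_N}{Uf}.
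\]
By Corollary~\ref{poly}, the vector $Up(X)\unit_N$ is within $C_p\eps$ of
$p(x)e\otimes\unit_N$. The latter vector is fixed by $\Pi$, because
$\ip{p(x)e}{e}=0$. Together with (\ref{vac}) this gives
\[
\|f\|_2^2\leq C_p\eps\|f\|_2+\|p(x)\|\,\|\Pi Uf\|_2
\leq C_p\eps\|f\|_2+\|p(x)\|\big(\eps\|f\|_2+\|L^*f\|_2\big).
\]
Since $z$ is a scalar, $D_if=\sum_{\alpha\in I_i}(\partial_\alpha z)A_\alpha$.
So by (\ref{HS}) and Lemma~\ref{number},
\[
\|L^*f\|_2^2=\sum_i\|D_if\|_2^2
\leq\frac\eta N\sum_\alpha\E\{|\partial_\alpha z|^2\}
\leq\frac{q\eta}N\|f\|_2^2 .
\]
Insert this above and divide by $\|f\|_2$, which we may assume to be
non-zero.\eop

\pf[Proof of (\ref{lower}).] Let $X^{(n)}$ be as in Theorem~C, and let $h$ be a
polynomial. Proposition~\ref{trace}, applied to $h-\tau(h(x))$, shows that
\[
\E\{|\tr(h(X^{(n)}))-\tau(h(x))|^2\}=O\Big(\frac1{n^2}\Big).
\]
These expectations are summable, so $\tr(h(X^{(n)}))\to\tau(h(x))$ almost
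surely. Taking $h=(p^*p)^m$, we find that almost surely, for all $m\in\N$,
\[
\liminf_{n\to\infty}\|p(X^{(n)})\|
\geq\lim_{n\to\infty}\tr\big((p^*p)^m(X^{(n)})\big)^{1/2m}
=\tau\big((p(x)^*p(x))^m\big)^{1/2m}.
\]
By (F2), the right-hand side tends to $\|p(x)\|$ as $m\to\infty$.\eop

\pf[Proof of Theorem~C.] There is one null set outside which (\ref{upper}) and
(\ref{lower}) hold for all of the countably many polynomials with coefficients
in $\Q+\ii\Q$. Fix $\omega$ outside it. Then
$\sup_n\|X_i^{(n)}(\omega)\|<\infty$ for each $i$. Consequently, among
polynomials of a given degree, $\|p(X^{(n)}(\omega))\|$ is a continuous
function of the coefficients of $p$, uniformly in $n$. The norm $\|p(x)\|$ is
continuous as well, so the convergence extends to every $p$.\eop

\section{The real and the symplectic ensembles.}

It remains to verify (a) and (b) with $\eta=\frac2n$. Let $e_{ab}$ denote the
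matrix units of $M_n(\C)$.

\pf[Proof of Theorem~A.] A matrix from $\GOE(n,\frac1n)$ has the form
$\sum_\alpha g_\alpha A_\alpha$ with the coefficients
\[
\tfrac1{\sqrt n}(e_{ab}+e_{ba})\quad(a<b),\qquad\sqrt{\tfrac2n}\,e_{aa}.
\]
For $\GOES(n,\frac1n)$ the coefficients are $\frac{\ii}{\sqrt n}(e_{ab}-e_{ba})$,
$a<b$. In both cases they are self-adjoint and pairwise orthogonal with respect
to $\Tr$, and $\Tr(A_\alpha^2)=\frac2n$. Their squares add up to
$(1+\frac1n)\unit_n$ and $(1-\frac1n)\unit_n$, respectively. Hence $X^{(n)}$ is
a $\frac2n$-system of size $n$, and Theorem~C applies.\eop

\pf[Proof of Theorem~B.] The coefficients of
$\frac12\sum_\mu\sigma_\mu\otimes Z_\mu$ are the matrices
$\frac12\sigma_\mu\otimes A$, where $A$ runs through the coefficients of
$Z_\mu$. The $\sigma_\mu$ are self-adjoint, with $\sigma_\mu^2=\unit_2$ and
$\Tr(\sigma_\mu\sigma_\nu)=2\delta_{\mu\nu}$. So the new coefficients are
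self-adjoint and pairwise orthogonal, and the square of each has trace
$\frac1n$. Their squares add up to
\[
\tfrac14\big[(1\pm\tfrac1n)+3(1\mp\tfrac1n)\big]\unit_{2n}
=(1\mp\tfrac1{2n})\unit_{2n},
\]
with the upper signs for $\GSE$ and the lower signs for $\GSES$. Hence $X^{(n)}$
is a $\frac2n$-system of size $2n$, and Theorem~C applies again.\eop

\end{document}
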